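\documentclass[a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\E}{\mathbf{E}}
\newcommand{\Hc}{\tilde H^{cond}_\gamma}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\begin{trivlist}\item[]
\noindent\textbf{Proof:}}{$\Box$\par\end{trivlist}}

\title{Short Proofs of the Entropy Bounds\\ for Maximal Repetition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  D\k{e}bowski bounded the almost sure growth of the longest repeat in a
  stationary process from below by means of Shannon entropy and from above
  by means of a conditional R\'enyi entropy of order $\gamma>1$. We prove
  each bound in a few lines, without recurrence times or subword
  complexity. The lower bound follows by computing the entropy of a block
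  read at a random position. The upper bound follows from one application
  of the H\"older inequality to a list of strings determined by the past.
  The second argument also reduces the constant
  $\gamma(\gamma+1)/(\gamma-1)$ of the original theorem to
  $(2\gamma-1)/(\gamma-1)$, and an example shows that no smaller constant
  is valid in general.
  \\[1em]
  \textbf{Keywords}: maximal repetition, Shannon entropy, conditional
  R\'enyi entropy, stationary processes
\end{abstract}

\section{Motivation and main results}
\label{secIntroduction}

For a string $x_1^n=(x_1,\ldots,x_n)$, the maximal repetition $L(x_1^n)$ is
the largest $k$ such that some block of length $k$ occurs in $x_1^n$ twice,
overlaps being allowed. Thus, for $k\ge 1$,
\begin{align}
  L(x_1^n)<k \iff
  \text{the blocks } x_{j+1}^{j+k},\ 0\le j\le n-k, \text{ are distinct}.
\end{align}
Extending a string cannot decrease this quantity. It grows logarithmically
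for sufficiently mixing sources \cite{Szpankowski93} and at most
logarithmically for finite energy sources \cite{Shields97}, but it can be
almost linear for general ergodic ones \cite{Shields92}. For texts in natural
language, growth close to $(\log n)^3$ has been reported \cite{Debowski15}.
To interpret that measurement, D\k{e}bowski \cite{Debowski18} related powers
of $\log n$ to the power-law growth of two block entropies. Our aim is to
give simpler proofs of his two main theorems.

Let $(X_i)_{i=-\infty}^\infty$ be a stationary process, not necessarily
ergodic, over a countable alphabet $\mathbb{X}$. Logarithms are natural. The
block Shannon entropy is
\begin{align}
  H(k):=-\sum_{w\in\mathbb{X}^k}P(X_1^k=w)\log P(X_1^k=w).
\end{align}
When $\mathbb{X}$ is finite and $\gamma>1$, we put
$N(k):=(\card\mathbb{X})^k$ and use the conditional R\'enyi entropy of
\cite{Debowski18},
\begin{align}
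  \label{Renyi}
  \Hc(k):=-\frac{1}{\gamma-1}\log
  \E\sum_{w\in\mathbb{X}^k}P(X_1^k=w|X_{-N(k)}^0)^{\gamma}.
\end{align}
The expectation in (\ref{Renyi}) is written in \cite{Debowski18} in the
equivalent form $\E[P(X_1^k|X_{-N(k)}^0)^{\gamma-1}]$.

The first theorem says that a small Shannon entropy forces long repeats.

\begin{theorem}[{\cite[Theorem 7]{Debowski18}}]
  \label{theoShannon}
  Let $B,\beta>0$. Suppose that a stationary process over a countable
  alphabet satisfies $H(k)\le Bk^\beta$ for all large $k$. Then for every
  $\alpha<1/\beta$, almost surely,
  \begin{align}
    L(X_1^n)>(\log n)^\alpha \quad\text{for all large } n.
  \end{align}
\end{theorem}

The second says that a large conditional R\'enyi entropy rules them out.
Write
\begin{align}
  c_\gamma:=\frac{2\gamma-1}{\gamma-1}=2+\frac{1}{\gamma-1}.
\end{align}

\begin{theorem}[{cf.\ \cite[Theorem 8]{Debowski18}}]
  \label{theoRenyi}
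  Let $B,\beta>0$ and $\gamma>1$. Suppose that a stationary process over a
  finite alphabet satisfies $\Hc(k)\ge Bk^\beta$ for all large $k$. Then for
  every $A>(c_\gamma/B)^{1/\beta}$, almost surely,
  \begin{align}
    L(X_1^n)<A(\log n)^{1/\beta} \quad\text{for all large } n.
  \end{align}
\end{theorem}

The statement in \cite{Debowski18} has $\gamma(\gamma+1)/(\gamma-1)$ in place
of $c_\gamma$. It is contained in Theorem \ref{theoRenyi} because
$2\gamma-1<\gamma(\gamma+1)$. As a complement, we show that for $\beta=1$
the short proof gives the best possible constant, whatever the order
$\gamma$. We make no such claim for $\beta<1$.

\begin{theorem}
  \label{theoSharp}
  Let $\gamma>1$, $0<B<\log 2$, and $0<A<c_\gamma/\log 2$. There is a
  stationary binary process such that $\Hc(k)\ge Bk$ for all large $k$ and,
  with probability at least $1/2$, $L(X_1^n)\ge A\log n$ for infinitely
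  many $n$.
\end{theorem}

We now compare the proofs with earlier ones and name the sources of their
ingredients. Theorem \ref{theoShannon} is proved twice in \cite{Debowski18}.
One proof estimates the expected logarithm of a recurrence time, integrating
a tail bound that comes from the Kac theorem \cite{Kac47,Kontoyiannis98}.
The other estimates the expected subword complexity by a truncation with a
free parameter. The later treatment in \cite{Debowski23} again relies on the
Kac theorem. We replace these estimates with the single line (\ref{OneLine}),
which uses only that conditioning does not increase entropy. The inequality
used there is familiar as the negative bias of the plug-in entropy estimator;
see \cite{Debowski16} for nonoverlapping blocks. The point is that a string
without repeats makes this estimator as large as possible.

The original proof of the upper bound passes through a negative moment of the
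recurrence time, a trimmed recurrence time, a finite-context version of an
inequality of Kontoyiannis \cite{Kontoyiannis98}, and an optimization over a
threshold. The simplest earlier argument that we know, and the closest to
ours, is \cite[Propositions 3 and 4]{Debowski23}, presented there as a
refinement of \cite[Theorem 9.25]{Debowski21}. It bounds the probability of a
match at each pair of positions by a conditional min-entropy, combines these
bounds into a weighted entropy, and relates the latter to a context length.
After reversing time and comparing min-entropy with (\ref{Renyi}), those
propositions give the constant $3\gamma/(\gamma-1)$, which recovers
\cite[Theorem 8]{Debowski18} for $\gamma\ge 2$. A more economical summation
over the pairs would give $2\gamma/(\gamma-1)$ and recover it for all
$\gamma>1$.

The saving over that argument is smaller than in the case of Theorem
\ref{theoShannon}. We keep the known observation that a copy at a given
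distance is determined by the adjacent symbols, even when the two occurrences
overlap, cf.\ \cite{Shields97,Kontoyiannis98,Debowski11}. But we collect all
distances in one list, so that a single H\"older inequality leads straight to
(\ref{Renyi}). No auxiliary entropy is needed, and the constant comes out
optimal. The H\"older step is an elementary relative of the Fano inequalities
for list decoding studied by Sason and Verd\'u \cite{SasonVerdu18}. None of
the cited results is assumed below.

Sections \ref{secRenyi} and \ref{secShannon} contain the complete proofs of
Theorems \ref{theoRenyi} and \ref{theoShannon}, respectively, and can be read
in either order. Section \ref{secSharp} constructs the example for Theorem
\ref{theoSharp} and plays no role in those proofs.

\section{Proof of Theorem \ref{theoRenyi}}
\label{secRenyi}

A repeated block belongs to a short list that can be written down before the
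block is seen. This gives the following inequality.

\begin{lemma}
  \label{lemList}
  For a stationary process over a finite alphabet, $\gamma>1$, and
  $n,k\ge 1$,
  \begin{align}
    P(L(X_1^n)\ge k)\le
    \left[n^{c_\gamma}e^{-\Hc(k)}\right]^{1-1/\gamma}.
  \end{align}
\end{lemma}
\begin{proof}
  If $X_1^k=X_{1-d}^{k-d}$ for some $d\ge 1$, then $X_1^k$ is the prefix of
  length $k$ of the periodic sequence $X_{1-d}^0X_{1-d}^0\cdots$. For
  $n\le N(k)$, let $S$ be the set of these prefixes for $d=1,\ldots,n$. For
  $n>N(k)$, let $S:=\mathbb{X}^k$. In both cases $\card S\le n$ and $S$ is a
  function of $Z:=X_{-N(k)}^0$.

  The later occurrence of a block repeated in $X_1^n$ has at most $n$
  possible positions and lies within distance $n$ of the earlier one. Hence
  stationarity and the H\"older inequality give
  \begin{align}
    P(L(X_1^n)\ge k)
    &\le nP(X_1^k\in S)
    =n\E\sum_{w\in S}P(X_1^k=w|Z)
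    \nonumber\\
    &\le n\cdot n^{1-1/\gamma}
    \Bigl[\E\sum_{w\in\mathbb{X}^k}P(X_1^k=w|Z)^\gamma\Bigr]^{1/\gamma}.
  \end{align}
  This is the claim, by (\ref{Renyi}) and $2-1/\gamma=c_\gamma(1-1/\gamma)$.
\end{proof}

Under the assumptions of Theorem \ref{theoRenyi}, the number
$\delta:=(BA^\beta-c_\gamma)(1-1/\gamma)$ is positive. For
$k=\lceil A(\log m)^{1/\beta}\rceil$ and large $m$, we have
$\Hc(k)\ge BA^\beta\log m$, so Lemma \ref{lemList} yields
\begin{align}
  P\left(L(X_1^{2m})\ge A(\log m)^{1/\beta}\right)=O(m^{-\delta}).
\end{align}
This is summable over $m=2^l$, $l\ge 1$. Given $n$, choose such an $m$ with
$m\le n<2m$. By the Borel--Cantelli lemma, almost surely for all large $n$,
\begin{align}
  L(X_1^n)\le L(X_1^{2m})<A(\log m)^{1/\beta}\le A(\log n)^{1/\beta},
\end{align}
which proves Theorem \ref{theoRenyi}.

\section{Proof of Theorem \ref{theoShannon}}
\label{secShannon}

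If all blocks in a string are distinct, then picking one at random produces
as much entropy as picking its position. We write $\mathbf{H}$ for the
Shannon entropy of a random variable.

\begin{lemma}
  \label{lemPosition}
  For a stationary process over a countable alphabet and $1\le k\le n$,
  \begin{align}
    P(L(X_1^n)<k)\log(n-k+1)\le H(k).
  \end{align}
\end{lemma}
\begin{proof}
  Let $W:=X_{J+1}^{J+k}$, where $J$ is uniform on $\{0,\ldots,n-k\}$ and
  independent of the process. By stationarity, $W$ is distributed as
  $X_1^k$. Given $X_1^n=x_1^n$ with $L(x_1^n)<k$, it is uniform on $n-k+1$
  distinct strings. Therefore
  \begin{align}
    \label{OneLine}
    H(k)=\mathbf{H}(W)\ge\mathbf{H}(W|X_1^n)\ge P(L(X_1^n)<k)\log(n-k+1).
  \end{align}
\end{proof}

In Theorem \ref{theoShannon} it suffices to consider $0<\alpha<1/\beta$. For
$k=\lfloor(2\log m)^\alpha\rfloor+1$ and large $m$, Lemma \ref{lemPosition}
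yields
\begin{align}
  P\left(L(X_1^m)\le(2\log m)^\alpha\right)
  \le\frac{Bk^\beta}{\log(m-k+1)}
  =O\left((\log m)^{\alpha\beta-1}\right).
\end{align}
This is summable over $m=2^{2^l}$, $l\ge 1$. Given $n$, choose such an $m$
with $m\le n<m^2$. By the Borel--Cantelli lemma, almost surely for all large
$n$,
\begin{align}
  L(X_1^n)\ge L(X_1^m)>(2\log m)^\alpha\ge(\log n)^\alpha,
\end{align}
which proves Theorem \ref{theoShannon}.

\section{Proof of Theorem \ref{theoSharp}}
\label{secSharp}

A string of $n$ fair bits contains repeats of length about $2\log_2 n$. We
will prolong a few of them by nearly $(\log_2 n)/(\gamma-1)$ symbols.
Producing long repeats by sparse changes at many scales is in the spirit of
the counterexample of Shields \cite{Shields92}. Here the changes must also
preserve the conditional R\'enyi entropy up to a small error.

\paragraph{The process.}
Put $\rho:=\gamma-1$. Fix $0<\epsilon<1/2$ and an integer
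$n_0\ge 1/\epsilon$. For $l=1,2,\ldots$, choose positive multiples $r_l$ and
$s_l$ of $n_{l-1}$ such that
\begin{align}
  \label{ParamS}
  (1-2\epsilon)r_l\le\rho s_l&\le\rho(s_1+\cdots+s_l)\le(1-\epsilon)r_l,
  \\
  \label{ParamR}
  2^{-\epsilon r_l}&\le\epsilon\,2^{-l}/n_{l-1},
\end{align}
and set $n_l:=2^{r_l+1}(2r_l+s_l)$. Such a choice is possible once $r_l$ is
large enough.

Let $\theta=(\theta_l)_{l\ge 0}$, where $\theta_l$ is a uniform residue
modulo $n_l$ and $\theta_l\equiv\theta_{l-1}\pmod{n_{l-1}}$ for $l\ge 1$. An
\emph{$l$-interval} consists of $n_l$ consecutive integers, the first of
which is congruent to $\theta_l$ modulo $n_l$. For $l\ge 1$, divide each
$l$-interval into $2^{r_l+1}$ \emph{cells}, each made of a \emph{head} of
length $2r_l$ followed by a \emph{tail} of length $s_l$. Heads and tails are
unions of $(l-1)$-intervals.

Let $(U_i)_{i=-\infty}^\infty$ be independent fair bits, independent of
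$\theta$. A \emph{partner} of a cell in the second half of an $l$-interval is
a cell in the first half whose head carries the same string of $U$'s. Starting
from the sequence $U$, perform stages $l=1,2,\ldots$ as follows. At stage $l$,
in every $l$-interval, take the leftmost cell that has a partner, if there is
one, and overwrite its tail with the current tail of its leftmost partner.

Given $\theta$, a cell has a partner with probability at most
$2^{r_l}2^{-2r_l}$. Hence
\begin{align}
  \label{Touch}
  P(\text{position $i$ is overwritten at stage $l$})\le 2^{-r_l}.
\end{align}
These bounds are summable, so almost surely each position reaches a final
value $X_i$. The resulting process is stationary, since the construction
commutes with shifts and the law of $(\theta,U)$ is shift-invariant. By
induction on the stages, $X_i$ is a function of $\theta$ and $U_{-\infty}^i$.

\paragraph{Long repeats.}
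Given $\theta$, fix an $l$-interval inside $[1,2n_l]$. It has $4^{r_l}$ pairs
of heads from opposite halves. The events that their $U$-strings agree are
pairwise independent and have probability $4^{-r_l}$ each. By the Bonferroni
inequality, at least one occurs with probability at least $1/2$. The stages
before $l$ apply the same map to the contents of every $(l-1)$-interval, so
equal heads remain equal, and stage $l$ then creates two identical cells. By
(\ref{ParamR}) and (\ref{Touch}), the later stages affect $[1,2n_l]$ with
probability at most $2n_l\sum_{j>l}2^{-r_j}\le 2^{-l}$. Thus
\begin{align}
  \label{Long}
  L(X_1^{2n_l})\ge 2r_l+s_l\ge(c_\gamma-2\epsilon/\rho)r_l
\end{align}
with probability at least $1/2-2^{-l}$. By the Fatou lemma, (\ref{Long})
holds for infinitely many $l$ with probability at least $1/2$. Since
$\log(2n_l)/r_l\to\log 2$, this gives the required repeats when $\epsilon$ is
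small.

\paragraph{Large entropy.}
Let $F$ be the set of positions in $[1,k]$ that are ever overwritten. If
$n_l\le 2k$, then $[1,k]$ meets at most $k/n_l+2\le 5k/n_l$ of the
$l$-intervals, so stage $l$ contributes at most $5ks_l/n_l\le 5k2^{-r_l}$
positions to $F$. By (\ref{ParamR}), all these stages contribute at most
$5\epsilon k$. If $n_l>2k$, then $[1,k]$ meets the second half of at most one
$l$-interval. So stage $l$ contributes at most $s_l$ positions, and by
(\ref{Touch}) it contributes any with probability at most $k2^{-r_l}$.
Splitting according to the last stage of this second kind that contributes, if
any, and using (\ref{ParamS}) and (\ref{ParamR}), we get
\begin{align}
  \label{Moment}
  \E 2^{\rho\card F}
  \le 2^{5\rho\epsilon k}
  \Bigl(1+\sum_{l\ge 1}k2^{-r_l}2^{\rho(s_1+\cdots+s_l)}\Bigr)
  \le 2^{5\rho\epsilon k}(1+k).
\end{align}

Given $\theta$, the set $F$ has at most $M:=2^{\epsilon k+2}$ possible values,
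being the intersection of $[1,k]$ with a union of $0$-intervals. Moreover,
$X_i=U_i$ for $i\in[1,k]\setminus F$, so
\begin{align}
  p(w,f):=P(X_1^k=w,F=f|\theta,U_{-\infty}^0)\le 2^{\card f-k}.
\end{align}
Since $X_{-N(k)}^0$ is a function of $(\theta,U_{-\infty}^0)$, the Jensen and
H\"older inequalities and (\ref{Moment}) imply
\begin{align}
  e^{-\rho\Hc(k)}
  &\le\E\sum_w\Bigl(\sum_f p(w,f)\Bigr)^{1+\rho}
  \le M^\rho\E\sum_{w,f}p(w,f)^{1+\rho}
  \nonumber\\
  &\le M^\rho\E 2^{\rho(\card F-k)}
  \le 4^\rho(1+k)2^{-\rho(1-6\epsilon)k}.
\end{align}
Hence $\Hc(k)\ge(1-6\epsilon)k\log 2-O(\log k)$. When $\epsilon$ is small,
this exceeds $Bk$ for all large $k$, which proves Theorem \ref{theoSharp}.

\begin{thebibliography}{99}

\bibitem{Szpankowski93}
W.~Szpankowski, ``Asymptotic properties of data compression and suffix
trees,'' \emph{IEEE Trans. Inform. Theory}, vol.~39, pp.~1647--1659, 1993.

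\bibitem{Shields97}
P.~C. Shields, ``String matching bounds via coding,'' \emph{Ann. Probab.},
vol.~25, pp.~329--336, 1997.

\bibitem{Shields92}
P.~C. Shields, ``String matching: The ergodic case,'' \emph{Ann. Probab.},
vol.~20, pp.~1199--1203, 1992.

\bibitem{Debowski15}
{\L}.~D\k{e}bowski, ``Maximal repetitions in written texts: Finite energy
hypothesis vs.\ strong Hilberg conjecture,'' \emph{Entropy}, vol.~17,
pp.~5903--5919, 2015.

\bibitem{Debowski18}
{\L}.~D\k{e}bowski, ``Maximal repetition and zero entropy rate,'' \emph{IEEE
Trans. Inform. Theory}, vol.~64, pp.~2212--2219, 2018, arXiv:1609.04683.

\bibitem{Kac47}
M.~Kac, ``On the notion of recurrence in discrete stochastic processes,''
\emph{Bull. Amer. Math. Soc.}, vol.~53, pp.~1002--1010, 1947.

\bibitem{Kontoyiannis98}
I.~Kontoyiannis, ``Asymptotic recurrence and waiting times for stationary
processes,'' \emph{J. Theor. Probab.}, vol.~11, pp.~795--811, 1998.

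\bibitem{Debowski23}
{\L}.~D\k{e}bowski, ``Repetition and recurrence times: Dual statements and
summable mixing rates,'' arXiv:2306.14703.

\bibitem{Debowski16}
{\L}.~D\k{e}bowski, ``Consistency of the plug-in estimator of the entropy
rate for ergodic processes,'' 2016, arXiv:1601.06014.

\bibitem{Debowski21}
{\L}.~D\k{e}bowski, \emph{Information Theory Meets Power Laws: Stochastic
Processes and Language Models}. Wiley, 2021.

\bibitem{Debowski11}
{\L}.~D\k{e}bowski, ``On the vocabulary of grammar-based codes and the logical
consistency of texts,'' \emph{IEEE Trans. Inform. Theory}, vol.~57,
pp.~4589--4599, 2011, arXiv:0810.3125.

\bibitem{SasonVerdu18}
I.~Sason and S.~Verd\'u, ``Arimoto--R\'enyi conditional entropy and Bayesian
$M$-ary hypothesis testing,'' \emph{IEEE Trans. Inform. Theory}, vol.~64,
pp.~4--25, 2018, arXiv:1701.01974.

\end{thebibliography}

\end{document}
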